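\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Xs}{X^{\ast}}
\newcommand{\Xss}{X^{\ast\ast}}
\newcommand{\Xsss}{X^{\ast\ast\ast}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the strong diameter 2 property]
{A short proof of the strong diameter 2 property for three classes
of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Abrahamsen, Lima and Nygaard showed that finite convex combinations
  of non-empty relatively weakly open subsets of the unit ball have
  diameter 2 in infinite-dimensional uniform algebras, in spaces with
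  the Daugavet property, and in non-reflexive $M$-embedded spaces and
  their biduals. We give a short proof of their theorem, including its
  general form for $M$-ideals, from the basic theorems of functional
  analysis. The main saving is for uniform algebras, where one
  application of dominated convergence replaces the Urysohn-type
  constructions of earlier proofs.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a non-zero real or complex Banach space with closed
unit ball $B_X$, unit sphere $S_X$ and dual $\Xs$. The slices of $B_X$
are the sets $\{x\in B_X:\re f(x)>1-\eps\}$ with $f\in S_{\Xs}$ and
$\eps>0$. The following terms come from \cite{ALN}.

\begin{defn}
  Consider the following families of subsets of $B_X$:
  \begin{itemize}
  \item[1)] the slices,
  \item[2)] the non-empty relatively weakly open sets,
  \item[3)] the finite convex combinations of slices.
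  \end{itemize}
  If all sets in the first, second or third family have diameter 2,
  then $X$ has, respectively, the \emph{local diameter 2 property},
  the \emph{diameter 2 property} or the \emph{strong diameter 2
  property}.
\end{defn}

A \emph{uniform algebra} is a closed unital subalgebra of $C(K)$ which
separates the points of the compact Hausdorff space $K$. The
\emph{Daugavet property} of $X$ means that $\|I+T\|=1+\|T\|$ for all
rank one operators $T$ on $X$. A closed subspace $Y$ is an
\emph{$M$-ideal} in $X$ if $\Xs=Z\oplus_1Y^\perp$ for some subspace
$Z$, and $X$ is \emph{$M$-embedded} if it is an $M$-ideal in $\Xss$.
We call $Z\subset\Xs$ \emph{1-norming} if
$\|x\|=\sup_{z\in B_Z}|z(x)|$ for all $x\in X$.

Our subject is the main result of Abrahamsen, Lima and Nygaard
\cite[Theorems 4.2, 4.4 and 4.10]{ALN}.

\begin{thm}\label{thm:main}
  In each of the following spaces, all finite convex combinations of
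  non-empty relatively weakly open subsets of the unit ball have
  diameter~2:
  \begin{itemize}
  \item[(i)] an infinite-dimensional uniform algebra;
  \item[(ii)] a space with the Daugavet property;
  \item[(iii)] both $X$ and $Y$, if $Y\ne X$ is a closed subspace of
    $X$ and $\Xs=Z\oplus_1Y^\perp$ with $Z$ 1-norming; in particular
    both $X$ and $\Xss$, if $X$ is non-reflexive and $M$-embedded.
  \end{itemize}
  Thus all these spaces have the strong diameter 2 property.
\end{thm}

Section~\ref{sec:survey} reviews earlier proofs and records what we
borrow from them. Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:main} and quotes no result from the papers reviewed.
In Section~\ref{sec:sums} we add a brief proof of the companion result
of \cite{ALN} on $\ell_p$-sums, and Section~\ref{sec:remarks} collects
a few remarks.

\section{A survey of earlier proofs}\label{sec:survey}

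The most laborious case has been that of a uniform algebra $A$. One
wants to change a function $a\in B_A$ on a set of small measure while
staying in $A$ and almost in the unit ball. Nygaard and Werner
\cite{NW} achieve this by averaging functions which peak on an
inductively chosen chain of neighbourhoods of a strong boundary point.
The proof in \cite{ALN} relies on their construction. Abrahamsen,
Nygaard and P\~oldvere \cite{ANP} carry it over to a wider class of
function spaces, without strong boundary points but with the induction
and the averaging. Later work on diameter 2 properties of function
algebras \cite{LT,GMR} uses the Urysohn-type lemma of Cascales, Guirao
and Kadets \cite[Lemma~2.5]{CGK}, which rests on a conformal mapping.
There is also an approach through $M$-structure: evaluations at points
of the Choquet boundary span $L$-summands of $A^\ast$. Werner \cite{W}
applied this to the Daugavet equation, and it is used again in
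\cite{GMR}. It depends on the identification of Choquet boundary
points with generalized peak points and on the description of the
$M$-ideals of $A$ (see \cite[Chapter~V]{HWW}).

We need none of these tools, because we do not try to stay near the
unit ball. Our functions are only known to have norm at most 3. Their
pointwise limit, which may be discontinuous, is bounded by 1, and that
is enough to estimate the norm of a functional. Integrating powers of
a peaking function is a classical device from the theory of peak sets
(see Glicksberg \cite{Gl}), and it also lies behind the $L$-summands
just mentioned. Our observation is that one direct use of it settles
the problem.

The reason for estimating norms of functionals is that the strong
diameter 2 property of $X$ is equivalent to octahedrality of $\Xs$.
This goes back to Deville and Godefroy (see \cite{G}), with proofs in
\cite{BLR} and \cite{HLP}. Condition \eqref{eq:oct} below restates the
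finite-set form of octahedrality from Haller, Langemets and P\~oldvere
\cite{HLP}. We prove the implication we need by a separation argument,
a counterpart of their Hahn--Banach extension argument in the bidual.
It treats weakly open sets directly, whereas \cite{NW} and \cite{ALN}
reach them through Bourgain's lemma on convex combinations of slices.

For the other two classes we only streamline known ideas. The proof of
(ii) in \cite{ALN} refines a lemma on slices from \cite{KSSW} and runs
an induction of Shvydkoy \cite{S} twice. Our identity
\eqref{eq:daugavet} is a form of that lemma, and its iteration is
Shvydkoy's idea. That one run suffices can also be seen from
\cite{LMR}. The proof of (iii) in \cite{ALN} uses an approximation
theorem for $M$-ideals and weak$^\ast$ slices in a decomposition of
the bidual. For $M$-embedded spaces there is another route through
almost squareness and local reflexivity \cite{ALL}. We use the
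familiar way of getting octahedrality from an $\ell_1$-decomposition
by weak$^\ast$ lower semicontinuity (cf.\ \cite{G}). As we recall it,
(iii) is also proved through octahedrality in \cite[Section~4]{HLP},
and we claim no novelty for that step.

\section{Three classes of spaces with the strong diameter 2 property}
\label{sec:proof}

We will verify the same condition in all three cases:
\begin{equation}\label{eq:oct}
  \sup_{g\in B_{\Xs}}\sum_{i=1}^n\|f_i+g\|=2n
  \qquad\text{for all $n$ and all } f_1,\dots,f_n\in S_{\Xs}.
\end{equation}
Each term is at most 2, so only the lower bound ever needs proof. Let
us first see that the condition is sufficient.

\begin{lem}\label{lem:sufficient}
  If $X$ satisfies \eqref{eq:oct}, then every finite convex
  combination $C=\sum_j\lambda_jU_j$ of non-empty relatively weakly
  open sets $U_j\subset B_X$ has diameter~2.
\end{lem}

\begin{proof}
  Pick $a_j\in U_j$. There is a non-zero finite-dimensional subspace
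  $F\subset\Xs$ such that, for all $j$ and all small $\eps>0$,
  \begin{equation*}
    \{x\in B_X:\|Rx-Ra_j\|<\eps\}\subset U_j,
  \end{equation*}
  where $R:X\to F^\ast$ is given by $(Rx)(f)=f(x)$. Applying
  \eqref{eq:oct} to a finite $\eps/2$-net of $S_F$, we get
  $g\in B_{\Xs}$ with $\|f+g\|>2-\eps$ for all $f\in S_F$. Hence the
  convex set
  \begin{equation*}
    S=\{x\in B_X:\re g(x)>1-\eps\}
  \end{equation*}
  contains, for each $f\in S_F$, a point $x$ with $\re f(x)>1-\eps$.

  It follows that, for every $a\in B_X$, the set $R(S)$ meets the open
  ball of radius $\eps$ about $Ra$. Otherwise, separating these two
  convex sets in $F^\ast$ would give $f\in S_F$ with
  $\re f(x)\le\re f(a)-\eps\le1-\eps$ for all $x\in S$.

  Taking $a=a_j$ and $a=-a_j$, we find $x_j,y_j\in S$ with
  $x_j,-y_j\in U_j$. Therefore
  $\diam C\ge\sum_j\lambda_j\re g(x_j+y_j)>2-2\eps$.
\end{proof}

We begin with algebras, where $g$ will be a point evaluation
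$\delta_t$. By the Hahn--Banach and Riesz theorems, a functional on a
subspace of $C(K)$ is represented by a measure on $K$ of the same
norm.

\begin{prop}\label{prop:algebra}
  Every infinite-dimensional closed subalgebra $A$ of $C(K)$ satisfies
  \eqref{eq:oct}.
\end{prop}

\begin{proof}
  By compactness and Zorn's lemma, there is a minimal closed subset of
  $K$ on which every $a\in A$ attains its norm. We replace $K$ by this
  set, which is infinite since $\dim A=\infty$.

  Let $\eps>0$ and represent $f_1,\dots,f_n\in S_{A^\ast}$ by measures
  $\mu_1,\dots,\mu_n$. As $K$ has arbitrarily many disjoint non-empty
  open subsets, there is a non-empty open set $V\ne K$ with
  $\sum_i|\mu_i|(V)<\eps$. By minimality, some $u\in A$ satisfies
  $|u|<\|u\|$ off $V$. Scale it so that $u(t)=1=\|u\|$ for some $t$,
  and put
  \begin{equation*}
    E=\{s\in K:u(s)=1\},\qquad v=\tfrac12(u+u^2).
  \end{equation*}
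  Then $t\in E\subset V$, $v=1$ on $E$, and $|v|<1$ off $E$.

  Let $a\in B_A$. The functions $a_k=a+v^k-av^k\in A$ are bounded by 3
  and converge pointwise to the function $b$ which equals $1$ on $E$
  and $a$ off $E$. Represent $f_i+\delta_t\in A^\ast$ by a measure
  $\nu_i$ of the same norm. By dominated convergence,
  \begin{equation*}
    \int b\,d\nu_i=\lim_k\,(f_i+\delta_t)(a_k)=\int b\,d\mu_i+1.
  \end{equation*}
  Since $|b|\le1$, and $b=a$ off $V$, this gives
  \begin{equation*}
    \|f_i+\delta_t\|\ge\re\int b\,d\nu_i
    \ge\re f_i(a)+1-2|\mu_i|(V).
  \end{equation*}
  Take the supremum over $a\in B_A$ and then sum over $i$ to get
  $\sum_i\|f_i+\delta_t\|>2n-2\eps$.
\end{proof}

Next we turn to the Daugavet property.

\begin{prop}\label{prop:daugavet}
  Every space $X$ with the Daugavet property satisfies \eqref{eq:oct}.
\end{prop}

\begin{proof}
  We claim that for $f\in S_{\Xs}$ and $y\in X$,
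  \begin{equation}\label{eq:daugavet}
    \sup_{x\in B_X}\bigl(\re f(x)+\|x+y\|\bigr)=2+\|y\|.
  \end{equation}
  This is clear for $y=0$. For $y\ne0$, the Daugavet property gives
  $x_k\in B_X$ with $\|x_k+f(x_k)y\|\to1+\|y\|$, and after multiplying
  by scalars of modulus one we have $f(x_k)\ge0$. These norms are at
  most $1+f(x_k)\|y\|$, so $f(x_k)\to1$. Thus also
  $\|x_k+y\|\to1+\|y\|$, which proves the claim.

  Interchanging suprema, we have
  \begin{equation*}
    \sup_{g\in B_{\Xs}}\sum_{i=1}^n\|f_i+g\|
    =\sup_{x_1,\dots,x_n\in B_X}
    \Bigl(\sum_{i=1}^n\re f_i(x_i)+\|x_1+\dots+x_n\|\Bigr).
  \end{equation*}
  By \eqref{eq:daugavet}, taking the supremum over one variable on the
  right removes that variable and adds 2. After $n$ steps we are left
  with $2n$.
\end{proof}

It remains to treat $M$-ideals.

\begin{prop}\label{prop:ideal}
  Let $Y\ne X$ be a closed subspace of $X$, and let
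  $\Xs=Z\oplus_1Y^\perp$ with $Z$ 1-norming. Then $X$ and $Y$ satisfy
  \eqref{eq:oct}. In particular, so do every non-reflexive
  $M$-embedded space and its bidual.
\end{prop}

\begin{proof}
  Write $f_i\in S_{\Xs}$ as $z_i+w_i$ with $z_i\in Z$ and
  $w_i\in Y^\perp$. The function
  \begin{equation*}
    \Phi(g)=\sum_{i=1}^n\bigl(\|z_i+g\|+\|w_i\|\bigr)
  \end{equation*}
  is weak$^\ast$ lower semicontinuous on $B_{\Xs}$, and it equals $2n$
  at any unit vector of $Y^\perp\ne\{0\}$. As $Z$ is 1-norming, $B_Z$
  is weak$^\ast$ dense in $B_{\Xs}$ by the bipolar theorem. Hence
  \begin{equation*}
    \sup_{g\in B_Z}\sum_{i=1}^n\|f_i+g\|=\sup_{g\in B_Z}\Phi(g)\ge2n.
  \end{equation*}
  This proves \eqref{eq:oct} for $X$. The case $f_i\in S_Z$ proves it
  for $Y$, because $Z$ is isometric to $\Xs/Y^\perp=Y^\ast$.

  For the last statement, let $\Xsss=Z\oplus_1X^\perp$ and decompose
  $f\in\Xs\subset\Xsss$ accordingly as $z+w$. Since $z$ agrees with
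  $f$ on $X$, we have $\|z\|\ge\|f\|=\|z\|+\|w\|$, so $w=0$. Thus $Z$
  contains $\Xs$ and is 1-norming for $\Xss$, and the first part
  applies to $X\subsetneq\Xss$.
\end{proof}

Lemma~\ref{lem:sufficient} and the three propositions prove
Theorem~\ref{thm:main}.

\section{Sums of diameter 2 spaces}\label{sec:sums}

For completeness we include \cite[Theorem~3.2]{ALN}, which is
independent of Theorem~\ref{thm:main}. The idea of the proof is the
original one, arranged so that both properties and arbitrary families
are handled together.

\begin{thm}\label{thm:sums}
  Let $1\le p\le\infty$. If every member of a non-empty family $(X_i)$
  has the (local) diameter 2 property, then so does its $\ell_p$-sum
  $X$.
\end{thm}

\begin{proof}
  Let $W$ be a non-empty relatively weakly open subset of $B_X$ (a
  slice in the local case). For each $z\in W$ there are $\eta>0$ and a
  finite set $G\subset\Xs$ (a singleton in the local case) such that
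  \begin{equation*}
    \{x\in B_X:\re f(x-z)>-\eta\text{ for all }f\in G\}\subset W.
  \end{equation*}
  By hypothesis, for $e\in B_{X_i}$ and $\delta>0$ the set
  \begin{equation*}
    U_i(e,\delta)=\{x\in B_{X_i}:\re f(x-e)>-\delta
    \text{ for all }f\in G\}
  \end{equation*}
  has diameter 2; in the local case it is a slice or the whole ball.

  If $p=\infty$, we stay in $W$ when one coordinate $z_i$ is replaced
  by any point of $U_i(z_i,\eta)$, so $\diam W=2$.

  Let $p<\infty$. Either $W$ is a slice or $X$ is
  infinite-dimensional, so $W$ meets $S_X$. By norm density we may
  choose $z=\sum_{i\in J}r_ie_i$ with $J$ finite, $e_i\in S_{X_i}$,
  $r_i>0$ and $\sum r_i^p=1$. Then $W$ contains
  $\sum_{i\in J}r_iU_i(e_i,\eta/|J|)$, whose diameter is
  $(\sum(2r_i)^p)^{1/p}=2$.
\end{proof}

\section{Some closing remarks and a question}\label{sec:remarks}

\begin{itemize}
\item[(a)] Proposition~\ref{prop:algebra} needs neither a unit nor
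  separation of points. For a uniform algebra, the minimal set in its
  proof is the Shilov boundary, but Shilov's uniqueness theorem is not
  used.
\item[(b)] The constructions in \cite{NW} and \cite{ANP} also give
  what is now called the symmetric strong diameter 2 property. That
  property is not part of Theorem~\ref{thm:main}, and it fails for the
  Daugavet space $L_1[0,1]$ (see \cite{ANP}).
\item[(c)] Lemma~\ref{lem:sufficient} cannot be used to prove
  Theorem~\ref{thm:sums}, since an $\ell_p$-sum of two non-zero spaces
  with $1<p<\infty$ never has the strong diameter 2 property (see
  \cite{HL}).
\item[(d)] Can a pointwise limit also replace the Urysohn-type lemma
  in the results of \cite{LT} and \cite{GMR} on vector-valued function
  algebras?
\end{itemize}

\end{document}
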